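\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Densest Subgraph in Disk Graphs via Sorting and Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    The \emph{densest subgraph} problem asks for a set of vertices
    that spans as many edges per vertex as possible. Har-Peled and
    Rahul showed that, for the intersection graph of $n$ disks in the
    plane, a $(1+\eps)$-approximation can be computed in
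    $O(\eps^{-4}n\log^2 n+\eps^{-2}n\log^2 n\log\log n)$ expected
    time, although the graph may have quadratically many edges. We
    give a short proof of this theorem, with running time
    $O(\eps^{-4}n\log^2 n)$. In place of their data-structures for
    range reporting, approximate counting and approximate sampling, we
    use one deterministic divide-and-conquer step that needs only
    sorting and binary search.
\end{abstract}

\section{Introduction}

The \emph{density} of a nonempty set $S$ of vertices in a graph is the
number of edges inside $S$, divided by $|S|$. Finding a set of maximum
density is the \emph{densest subgraph problem}.

\paragraph{Algorithms for explicit graphs.}
For a graph with $n$ vertices and $m$ edges, the problem can be solved
exactly using maximum flow \cite{g84}, and greedy peeling gives a
$2$-approximation in linear time \cite{c00}. Bahmani, Goel and
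Munagala \cite{bgm14} obtained a $(1+\eps)$-approximation in
$O(\eps^{-2}(n+m)\log n)$ time. Other tradeoffs between $\eps$ and
$\log n$ are known \cite{cqt22}, including a recent scheme of
Grigorescu and Taziki \cite{gt26} that takes linear time for fixed
$\eps$. McGregor \emph{et al.}\ \cite{mtvv15} and Esfandiari \emph{et
   al.}\ \cite{ehw16} showed that it is enough to solve the problem on
a uniform sample of $O(\eps^{-2}n\log n)$ edges.

\paragraph{Disk graphs.}
Now let the vertices be $n$ disks of arbitrary radii, two of them
being adjacent if they intersect. Only the disks are given, and
listing the edges may take quadratic time. Har-Peled and Rahul
\cite{hr25} obtained a near-linear time $(1+\eps)$-approximation by
sampling edges without listing them.

Their sampler is the hard part of their proof. It builds a random
binary tree over the disks, and stores at each node Liu's
data-structure for weighted $k$-nearest neighbor queries \cite{l22}.
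This yields approximate degrees and almost uniform random neighbors,
and from these, almost uniform random edges. The analysis of
\cite{mtvv15} is then redone to absorb the errors. Low-degree disks
are treated separately, and so are sparse graphs, whose edges are
extracted from the vertical decomposition of the arrangement of the
disks.

\subsection{Problem statement and our results}

We give a simpler proof of the main theorem of \cite{hr25}. It also
removes the $\log\log n$ term; see Theorem~\ref{theo:main} and
Figure~\ref{fig:results}. The only results we use without proof are
Chernoff's inequality and the algorithm of \cite{bgm14} for explicit
graphs, both of which are used in \cite{hr25} as well.

\begin{figure}[h]
    \centering
    \renewcommand{\arraystretch}{1.3}
    \begin{tabular}{c|l|c}
      \hline
      Approximation & Running time & Ref\\
      \hline
      $2+\eps$ & $O(\eps^{-4}n\log^2 n+\eps^{-2}n\log^3 n)$
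                                   & \cite{hr25}\\
      $1+\eps$ & $O(\eps^{-4}n\log^2 n+\eps^{-2}n\log^2 n\log\log n)$
                                   & \cite{hr25}\\
      $1+\eps$ & $O(\eps^{-4}n\log^2 n)$ & Theorem~\ref{theo:main}\\
      \hline
    \end{tabular}
    \caption{Densest subgraph for $n$ disks. Each algorithm is correct
       with high probability.}
    \label{fig:results}
\end{figure}

\paragraph{From disks to a list of edges.}
We sample from a list that contains every edge once, along with false
entries that are easy to recognize. The length of this list need not
be comparable to the number of edges. It only has to be comparable, up
to a logarithmic factor, to $n$ times the optimal density. With this
much slack, the question ``is this point in that disk?'' can be
replaced by a one-dimensional question: is the projection of the point
onto a separating line in the disk? The positive answers form
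intervals of sorted arrays, so they are easy to store and to sample.
Many positive answers for one point mean that many disks contain its
projection, and then the graph has a large clique. See
Section~\ref{sec:list}.

\paragraph{The application.}
Keeping one random entry out of every $b$ retains each edge with
probability exactly $1/b$. Doing this twice produces a sparse explicit
graph, on which we run the algorithm of \cite{bgm14}. No degree is
ever estimated. See Section~\ref{sec:approx}.

\paragraph{What is borrowed.}
The plan of sampling edges and then applying \cite{bgm14} is that of
Har-Peled and Rahul, who also point out that the depth of the disks
and the optimal density are within a constant factor of each other.
Lemma~\ref{lemma:thin} is a variant of the sampling lemma of
\cite{mtvv15,ehw16}, proved by the same union bound. Piercing the
larger neighbors of a fat object by a few points is standard (see,
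e.g., \cite{ekns00}). Splitting at the median and projecting onto the
splitting line goes back to Bentley and Shamos \cite{bs76}, and our
sorted arrays are those of a range tree \cite{b80}. Our contribution
is to combine these tools into a list whose length is bounded in terms
of the optimum, which makes the sampling data-structure of \cite{hr25}
unnecessary for this problem.

\section{Preliminaries}

Throughout, $\D$ is a set of $n\geq 2$ closed disks in the plane, and
$G$ is its intersection graph. A disk $u$ has center $c_u$ and radius
$r_u$. We work in the real RAM model, with random integers available
at unit cost. \emph{High probability} means probability at least
$1-n^{-a}$, where the constant $a$ can be made as large as desired.

\begin{defn}
    For a graph $K$ and a nonempty set $S$ of its vertices, let
    $m_K(S)$ be the number of edges of $K$ inside $S$, and let
    $\nabla_K(S)=m_K(S)/|S|$. The \emph{max density} of $K$ is
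    $d(K)=\max_S\nabla_K(S)$.
\end{defn}

\begin{defn}
    A \emph{padded edge list} of a graph is a sequence of edges and
    blanks in which every edge of the graph appears exactly once.
\end{defn}

\begin{observation}
    \label{obs:depth}
    Let $\Delta$ be the \emph{depth} of $\D$, that is, the largest
    number of disks that share a point. If $G$ has an edge, then
    $\Delta\leq 4d(G)$.
\end{observation}
\begin{proof}
    Disks that share a point form a clique, so
    $d(G)\geq(\Delta-1)/2$. A single edge gives $d(G)\geq 1/2$. Hence
    $\Delta\leq 2d(G)+1\leq 4d(G)$.
\end{proof}

\begin{theorem}[Bahmani, Goel and Munagala \cite{bgm14}]
    \label{theo:bgm}
    Given an explicit graph $K$ with $n$ vertices and $m$ edges, and
    $\delta\in(0,1)$, a set $S$ with $\nabla_K(S)\geq(1-\delta)d(K)$
    can be computed in $O(\delta^{-2}(n+m)\log n)$ time.
\end{theorem}

\section{From disks to a list of edges}
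\label{sec:list}

In this section we build a compact representation of a padded edge
list of $G$.

\subsection{The construction}

\paragraph{Guards.}
Order the disks by radius, breaking ties arbitrarily. The word
\emph{larger} refers to this strict order. The \emph{guards} of a disk
$v$ are the nine points
\[
    c_v+\tfrac43\, r_v\cdot(i,j),\qquad i,j\in\{-1,0,1\},
\]
in a fixed order. Each guard is labeled by its disk. For a guard $g$
of $v$, the pair $(u,g)$ is a \emph{witness} of the edge $uv$ if $u$
is larger than $v$, the two disks intersect, and $g$ is the first
guard of $v$ that lies in $u$. This can be tested in $O(1)$ time.

\paragraph{Candidates.}
Treat the $n$ centers and the $9n$ guards as $10n$ distinct items,
even if some of them coincide, and sort them by $x$-coordinate. Split
the sorted sequence into two halves whose sizes differ by at most one,
and recurse on both halves until single items remain. The splits form
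$h=\lceil\log_2(10n)\rceil$ levels.

Consider one split, and let $\ell$ be a vertical line that weakly
separates its two halves. For a guard $g$, let $g'$ be the orthogonal
projection of $g$ onto $\ell$. The \emph{candidates} of this split are
the pairs $(u,g)$ such that
\[
    c_u \text{ and } g \text{ are in opposite halves,}
    \qquad\text{and}\qquad g'\in u.
\]
See Figure~\ref{fig:split}. To store them, sort the guards of each
half into an array by $y$-coordinate. Since $u\cap\ell$ is an
interval, the guards paired with $u$ form a contiguous \emph{block} of
the array of the opposite half. Find the two ends of this block by
binary search, and record only these ends.

\paragraph{The list.}
Concatenate the blocks of all the splits. The list $L$ has one entry
for each candidate in this sequence. The entry is the edge $uv$ if the
candidate is a witness of $uv$, and a blank if it is not a witness.

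\begin{figure}[t]
    \centering
    \begin{tikzpicture}
        \fill[gray!18] (0.7,-1.439) rectangle (3.6,1.439);
        \draw (0,0) circle (1.6);
        \draw (0.7,-2) -- (0.7,2.2) node[above] {$\ell$};
        \draw[line width=1.6pt] (0.7,-1.439) -- (0.7,1.439);
        \fill (0,0) circle (1.6pt) node[below left] {$c_u$};
        \node at (-1.5,1.2) {$u$};
        \draw[dashed] (1.25,0.45) -- (0.7,0.45);
        \fill (1.25,0.45) circle (1.8pt) node[below] {$g$};
        \fill (0.7,0.45) circle (2.2pt) node[left] {$g'$};
        \draw[dashed] (2.9,-0.8) -- (0.7,-0.8);
        \fill (2.9,-0.8) circle (1.8pt);
        \draw[dashed] (2.2,1.85) -- (0.7,1.85);
        \draw[fill=white] (2.2,1.85) circle (1.8pt);
    \end{tikzpicture}
    \caption{The block of $u$ consists of the guards of the opposite
       half that lie in the shaded strip. It includes all the guards
       of that half that lie in $u$.}
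    \label{fig:split}
\end{figure}

\subsection{Analysis}

\begin{lemma}
    \label{lemma:witness}
    Every edge of $G$ has exactly one witness.
\end{lemma}
\begin{proof}
    Let $uv$ be an edge with $u$ larger than $v$, and let $r=r_v$. It
    suffices to show that $u$ contains a guard of $v$. Shrink $u$
    toward a point of $u\cap v$ until its radius is $r$. The resulting
    disk $w$ is contained in $u$ and still meets $v$, so both
    coordinates of $c_w-c_v$ are in $[-2r,2r]$. Every number in this
    interval is within $\frac23 r$ of one of
    $-\frac43 r,\,0,\,\frac43 r$. Thus some guard of $v$ is within
    distance $\frac{2\sqrt2}{3}r\leq r$ of $c_w$, and this guard lies
    in $w\subseteq u$.
\end{proof}

\begin{lemma}
    \label{lemma:candidates}
    If a guard $g$ lies in a disk $u$, then $(u,g)$ is a candidate of
    exactly one split. The total number of candidates is at most
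    $9nh\Delta$.
\end{lemma}
\begin{proof}
    Exactly one split puts $c_u$ and $g$ in opposite halves. Its line
    $\ell$ lies between them, so moving $g$ horizontally to $\ell$
    does not increase its distance from $c_u$. Hence $g\in u$ implies
    $g'\in u$.

    For the count, each of the $9n$ guards takes part in at most $h$
    splits. In one split, all the disks paired with a guard $g$
    contain the same point $g'$, so there are at most $\Delta$ of
    them.
\end{proof}

By these two lemmas, $L$ is a padded edge list of $G$, and
$|L|\leq 9nh\Delta$.

\paragraph{Running times.}
The sorting and the binary searches for a split of $N$ items take
$O(N\log N)$ time. This is $O(n\log n)$ per level, and $O(n\log^2 n)$
overall. Each disk has at most one block per level, so there are at
most $nh$ blocks, and $|L|$ is the sum of their lengths. Given $q$
positions of $L$ in increasing order, one scan of the blocks finds the
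candidates at these positions in $O(nh+q)$ time.

\subsection{Summary}

\begin{theorem}
    \label{theo:list}
    In $O(n\log^2 n)$ deterministic time, one can compute a
    representation of a padded edge list $L$ of $G$, together with its
    length $|L|\leq 9nh\Delta$, where $h=\lceil\log_2(10n)\rceil$. Any
    $q$ entries of $L$, specified by their positions in increasing
    order, can then be read in $O(n\log n+q)$ time.
\end{theorem}

\section{A $(1+\eps)$-approximation for disks}
\label{sec:approx}

Given $\eps\in(0,1)$, set
\[
    \delta=\eps/10
    \qquad\text{and}\qquad
    \lambda=\bigl\lceil c\,\delta^{-2}\ln n\bigr\rceil,
\]
where the constant $c\geq 12$ controls the failure probability.

\subsection{Thinning an edge list}

To \emph{thin} a padded edge list by an integer $b\geq1$, cut it into
consecutive groups of $b$ entries, filling up the last group with
blanks. Pick one entry from each group, uniformly and independently.
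The result is the graph, on the same vertices, formed by the edges
that were picked.

\begin{lemma}
    \label{lemma:thin}
    Let $K$ be a graph on $n$ vertices, and let $H$ be obtained by
    thinning a padded edge list of $K$ by $b\leq 1+d(K)/\lambda$. With
    probability at least $1-4n^{1-c/6}$, for all nonempty sets $S$ and
    all $\alpha\in[0,1]$,
    \[
        \nabla_H(S)\geq(1-\alpha)\,d(H)
        \quad\implies\quad
        \nabla_K(S)\geq(1-\alpha-2\delta)\,d(K).
    \]
\end{lemma}
\begin{proof}
    If $b=1$ then $H=K$. Otherwise, writing $d=d(K)$, we have
    $b/2\leq b-1\leq d/\lambda$.

    Fix a set $S$ of $s\geq1$ vertices, and let
    $\mu=ds/b\geq\lambda s/2$. The variable $m_H(S)$ is a sum of
    independent indicators, one for each group, and its mean is
    $m_K(S)/b\leq\mu$. By Chernoff's inequality
    (Theorem~\ref{theo:chernoff}), it deviates from its mean by more
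    than $\delta\mu$ with probability at most
    $2\exp(-\delta^2\mu/3)\leq 2n^{-cs/6}$. There are at most $n^s$
    sets of size $s$, and
    $\sum_{s\geq1}2n^{s(1-c/6)}\leq 4n^{1-c/6}$. So, with the stated
    probability,
    \begin{equation}
        \label{eq:additive}
        \bigl|\,b\,\nabla_H(S)-\nabla_K(S)\bigr|\leq\delta d
        \qquad\text{for all nonempty } S.
    \end{equation}
    Applying \eqref{eq:additive} to a densest set of $K$ gives
    $b\,d(H)\geq(1-\delta)d$. Applying it to a set $S$ with
    $\nabla_H(S)\geq(1-\alpha)d(H)$ now gives
    \[
        \nabla_K(S)\geq b\,\nabla_H(S)-\delta d
        \geq(1-\alpha)(1-\delta)d-\delta d
        \geq(1-\alpha-2\delta)d.\qedhere
    \]
\end{proof}

\subsection{The algorithm}

\begin{enumerate}[label=(\Roman*),itemsep=0pt]
    \item Compute the list $L$ of Theorem~\ref{theo:list}.

    \item Thin $L$ by $b_1=1+\lfloor |L|/(36nh\lambda)\rfloor$. Let
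    $H_1$ be the resulting graph, and let $m_1$ be its number of
    edges.

    \item Thin the explicit list of the edges of $H_1$ by
    $b_2=1+\lfloor m_1/(n\lambda)\rfloor$. Let $H_2$ be the resulting
    graph.

    \item Run the algorithm of Theorem~\ref{theo:bgm} on $H_2$ with
    parameter $\delta$, and return its output $S$.
\end{enumerate}
The purpose of step~(III) is to save a factor of $\log n$ in the
running time of step~(IV).

\subsection{The result}

\begin{theorem}
    \label{theo:main}
    Given $n$ disks in the plane and $\eps\in(0,1)$, the above
    algorithm runs in $O(\eps^{-4}n\log^2 n)$ time. With high
    probability, it returns a set $S$ of disks with
    $\nabla_G(S)\geq d(G)/(1+\eps)$, where $G$ is the intersection
    graph of the disks.
\end{theorem}
\begin{proof}
    Step~(I) takes $O(n\log^2 n)$ time. By the choice of $b_1$,
    step~(II) reads at most $36nh\lambda$ entries of $L$, in
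    increasing order. Thus steps (II) and~(III) take
    $O(nh\lambda)=O(\eps^{-2}n\log^2 n)$ time. By the choice of $b_2$,
    the graph $H_2$ has at most $n\lambda$ edges, so step~(IV) takes
    $O(\delta^{-2}n\lambda\log n)=O(\eps^{-4}n\log^2 n)$ time.

    For correctness, assume that $G$ has an edge, since otherwise
    every output is optimal. By Theorem~\ref{theo:list} and
    Observation~\ref{obs:depth}, $|L|\leq 36nh\,d(G)$, so
    $b_1\leq 1+d(G)/\lambda$. Whatever $H_1$ is, we have
    $m_1/n\leq d(H_1)$, so $b_2\leq 1+d(H_1)/\lambda$. Hence
    Lemma~\ref{lemma:thin} applies to both thinnings, and both of its
    conclusions hold with probability at least $1-8n^{1-c/6}$. In that
    case, $\nabla_{H_2}(S)\geq(1-\delta)d(H_2)$ implies
    $\nabla_{H_1}(S)\geq(1-3\delta)d(H_1)$, which in turn implies
    \[
        \nabla_G(S)\geq(1-5\delta)\,d(G)=(1-\eps/2)\,d(G)
        \geq\frac{d(G)}{1+\eps}.\qedhere
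    \]
\end{proof}

\section{Conclusions}

The proof uses little about the plane, and it extends to balls in
$\mathbb{R}^k$ for any fixed $k\geq2$. As guards of $v$, take the
points $c_v+(r_v/k)z$ with $z\in\{-2k,\dots,2k\}^k$; the proof of
Lemma~\ref{lemma:witness} is the same. Split by hyperplanes orthogonal
to the first axis. At a split, the projected guards of one half and
the cross-sections of the balls centered in the other half form an
instance in dimension $k-1$, of depth at most $\Delta$. Generate its
candidates recursively, using blocks in dimension one. By induction on
$k$, this takes $O(n\log^k n)$ time and produces
$O(n\Delta\log^{k-1}n)$ candidates in $O(n\log^{k-1}n)$ blocks.
Adjusting $b_1$ to this bound gives a $(1+\eps)$-approximation in
$O(\eps^{-2}n\log^k n+\eps^{-4}n\log^2 n)$ time.

For disks and fixed $\eps$, the algorithm of \cite{gt26} performs
step~(IV) in $O(n\log n)$ time. Can the other steps be made as fast,
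without giving up their simplicity?

\begin{thebibliography}{MTVV15}

\bibitem[Ben80]{b80}
J.~L. Bentley. Multidimensional divide-and-conquer.
\emph{Commun. ACM}, 23(4):214--229, 1980.

\bibitem[BGM14]{bgm14}
B.~Bahmani, A.~Goel, and K.~Munagala. Efficient primal-dual graph
algorithms for MapReduce. In \emph{Proc. WAW}, pages 59--78, 2014.

\bibitem[BS76]{bs76}
J.~L. Bentley and M.~I. Shamos. Divide-and-conquer in multidimensional
space. In \emph{Proc. STOC}, pages 220--230, 1976.

\bibitem[Cha00]{c00}
M.~Charikar. Greedy approximation algorithms for finding dense
components in a graph. In \emph{Proc. APPROX}, pages 84--95, 2000.

\bibitem[CQT22]{cqt22}
C.~Chekuri, K.~Quanrud, and M.~R. Torres. Densest subgraph:
Supermodularity, iterative peeling, and flow. In \emph{Proc. SODA},
2022.

\bibitem[EHW16]{ehw16}
H.~Esfandiari, M.~Hajiaghayi, and D.~P. Woodruff. Brief announcement:
Applications of uniform sampling: Densest subgraph and beyond. In
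\emph{Proc. SPAA}, 2016. Full version: arXiv:1506.04505.

\bibitem[EKNS00]{ekns00}
A.~Efrat, M.~J. Katz, F.~Nielsen, and M.~Sharir. Dynamic data
structures for fat objects and their applications.
\emph{Comput. Geom.}, 15(4):215--227, 2000.

\bibitem[Gol84]{g84}
A.~V. Goldberg. Finding a maximum density subgraph. Technical report,
University of California, Berkeley, 1984.

\bibitem[GT26]{gt26}
E.~Grigorescu and M.~Taziki. A linear-time approximation scheme for
the densest subgraph problem. arXiv:2608.11094, 2026.

\bibitem[HR25]{hr25}
S.~Har-Peled and S.~Rahul. Approximating densest subgraph in geometric
intersection graphs. In \emph{Proc. STACS}, LIPIcs 327, pages
43:1--43:17, 2025. Our comparisons are with the version
arXiv:2405.18337.

\bibitem[J{\L}R00]{jlr00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski. \emph{Random Graphs}.
Wiley, 2000.

\bibitem[Liu22]{l22}
C.-H. Liu. Nearly optimal planar $k$ nearest neighbors queries under
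general distance functions. \emph{SIAM J. Comput.}, 51(3), 2022.

\bibitem[MTVV15]{mtvv15}
A.~McGregor, D.~Tench, S.~Vorotnikova, and H.~T. Vu. Densest subgraph
in dynamic graph streams. In \emph{Proc. MFCS}, 2015.
arXiv:1506.04417.

\end{thebibliography}

\appendix

\section{Chernoff's inequality}

We use the version that needs only an upper bound on the mean.

\begin{theorem}
    \label{theo:chernoff}
    Let $X$ be a sum of independent $0/1$ random variables, let
    $\mu>0$ satisfy $\Ex[X]\leq\mu$, and let $\delta\in(0,1)$. Then
    \[
        \Prob\bigl[\,|X-\Ex[X]|>\delta\mu\,\bigr]
        \leq 2\exp(-\delta^2\mu/3).
    \]
\end{theorem}

This is the case $t=\delta\mu$ of the bound
$\Prob\bigl[|X-\Ex[X]|\geq t\bigr]\leq
2\exp\bigl(-t^2/(2\Ex[X]+2t/3)\bigr)$ from
\cite[Theorems 2.1 and 2.8]{jlr00}, since $2\Ex[X]+2t/3\leq 3\mu$.

\end{document}
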